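\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Acyc}{\mathcal{A}^{\mathrm{cyc}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

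\title{Asymptotically optimal cyclic subspace codes of arbitrary minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cyclic subspace codes have long been proposed as candidates for large and efficiently decodable codes in random network coding. Apart from spreads, the known asymptotically optimal constructions in the Grassmannian $\cG_q(n,k)$ have minimum distance $2k-2$ and require $k\mid n$. In this paper we remove both restrictions. Let $d=2(k-t+1)$ and $n=rm$ with $r\ge2$, and suppose that $k=m$ or $k\le m/2$. If $r\nmid t$, we construct explicit cyclic codes of minimum distance at least $d$ with at least $(1-(t+1)q^{-m})q^{t(n-k)}$ codewords. They are thus almost as large as lifted MRD codes, and they reach the Johnson type bound II as $q^d\to\infty$. They can be decoded up to half the designed distance in polynomial time. If $r\mid t$, we obtain asymptotically a quarter of this size, unless $q=r=2$. As a consequence, for $q>2$, every $d<2k$ and every composite $n\ge4k^2$, cyclic codes come within an absolute constant factor of the Johnson type bound II.
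\end{abstract}

\maketitle
\noindent\textbf{Keywords}: Subspace code; cyclic subspace code; linearized polynomial; Johnson bound

\noindent\textbf{MSC2020}: Primary 11T71. Secondary 11T06; 94B35; 94B65.

\section{Introduction}

Koetter and Kschischang \cite{KK} showed that errors and erasures in random network coding can be corrected by codes whose codewords are vector spaces. Let $q$ be a prime power and let $\cG_q(n,k)$ be the set of $k$-dimensional $\fq$-subspaces of $\F_{q^n}$. A \emph{constant-dimension subspace code} is a subset of $\cG_q(n,k)$, equipped with the \emph{subspace distance}
\[
d(U,V)=\dim U+\dim V-2\dim(U\cap V).
\]
Following Etzion and Vardy \cite{EV}, we call a code \emph{cyclic} if it is a union of orbits $\{\alpha V:\alpha\in\F_{q^n}^*\}$. It is \emph{full-length} if each of these orbits has $(q^n-1)/(q-1)$ elements.

We write $\cA_q(n,d,k)$ for the largest size of a code in $\cG_q(n,k)$ of minimum distance at least $d$, and $\Acyc_q(n,d,k)$ for the largest size of a cyclic one. Orthogonal complements with respect to the trace form preserve distances and cyclicity, so we assume $k\le n/2$. We leave aside the extreme distances $2$ and $2k$, and for even $d$ we put
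\[
t:=k-d/2+1,\qquad 2\le t\le k-1 .
\]
A code has minimum distance at least $d$ exactly when distinct codewords meet in dimension less than $t$.

The standard upper bound is the \emph{Johnson type bound II} \cite{XF,EV},
\[
\cA_q(n,d,k)\le J_q(n,d,k):=\left\lfloor\frac{q^n-1}{q^k-1}\left\lfloor\frac{q^{n-1}-1}{q^{k-1}-1}\cdots\left\lfloor\frac{q^{n-t+1}-1}{q^{k-t+1}-1}\right\rfloor\cdots\right\rfloor\right\rfloor .
\]
The standard lower bound comes from lifted maximum rank distance (MRD) codes \cite{KK,SKK}, which have $q^{t(n-k)}$ codewords. Dropping the floors gives $J_q(n,d,k)\le q^{t(n-k)}\prod_{i\ge d/2}(1-q^{-i})^{-1}$, and hence
\begin{equation}\label{eq:mrd}
(1-2q^{-d/2})\,J_q(n,d,k)\le q^{t(n-k)}\le\cA_q(n,d,k).
\end{equation}
See \cite{HK} for a finer comparison. A family of codes is \emph{asymptotically optimal} if the ratio between its size and $J_q(n,d,k)$ tends to $1$. By \eqref{eq:mrd}, lifted MRD codes have this property as $q^d\to\infty$. However, all their codewords avoid a fixed subspace, so they contain no complete orbit.

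Several optimal codes in small dimension are cyclic \cite{EV}, and so is the first nontrivial $q$-Steiner system \cite{BEOVW}. Ben-Sasson, Etzion, Gabizon and Raviv \cite{BEGR} recorded the resulting expectation that large cyclic codes exist in every dimension. They singled out the number of orbits as the main quantity to maximize. Most of the later work concerns $d=2k-2$ and relies on the connection with Sidon spaces found by Roth, Raviv and Tamo \cite{RRT}; see for instance \cite{ZTC,YJ,WXG}. Single orbits of distance $2k-4$ are studied in \cite{CGPZ}. Table \ref{tab:known} lists the constructions most relevant to us.

\begin{table}[htp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
&Parameters&Distance&Size as $q\to\infty$&Reference\\ \hline
1)&$n=2k$&$2k-2$&$\sim\frac12q^{2(n-k)}$&\cite{RRT}\\ \hline
2)&$n=3k$&$2k-2$&$\sim q^{2(n-k)}$&\cite{ZTC}\\ \hline
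3)&$n=4k$&$2k-2$&$\sim\frac12q^{2(n-k)}$&\cite{YJ}\\ \hline
4)&$n=2^a3^bk$&$2k-2$&$\sim2^{-a}q^{2(n-k)}$&\cite{CS}\\ \hline
5)&$e\mid\gcd(n,k)$&$2e$&$\sim q^{k(n-k)/e}$&\cite{BEGR}\\ \hline
\end{tabular}
\medskip
\caption{Known constructions of large cyclic subspace codes in $\cG_q(n,k)$.}\label{tab:known}
\end{table}

The closest work is that of Castello and Santonastaso \cite{CS}. By nesting codes along a tower of fields, they obtained asymptotically optimal cyclic codes of distance $2k-2$ whenever $n/k$ is a power of $3$. They asked about the other values of $n/k$, and pointed to $k\nmid n$ as a largely unexplored case. For $4\le d\le2k-4$ we know of no earlier construction that even reaches the exponent $t(n-k)$.

\medskip
\textbf{Our contribution.}
We show that cyclicity costs very little, at any distance, provided that $\F_{q^n}$ has a suitable subfield. Let $n=rm$ with $r\ge2$, and put
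\begin{equation}\label{eq:eps}
\varepsilon:=\begin{cases}1&\text{if }r\nmid t,\\ 1/4&\text{if }r\mid t\text{ and }r\ge3,\\ (q-2)/(2q-2)&\text{if }r\mid t\text{ and }r=2.\end{cases}
\end{equation}
Thus $\varepsilon\ge1/4$ unless $q=r=2$ and $t$ is even. Our main result, Theorem \ref{th:main}, states that for every $q$, every $k\le m$ and every $d$ as above,
\[
\Acyc_q(n,d,k)\ \ge\ \bigl(\varepsilon-(t+2)q^{-m}\bigr)\,q^{t(n-m)}\,\cA_q(m,d,k).
\]
The codes counted on the right need not be cyclic. When $k=m$ or $k\le m/2$, the last two factors have product at least $q^{t(n-k)}$. This has the following consequences.
\begin{itemize}
\item If $k\mid n$ and $n/k$ does not divide $t$, cyclic codes are asymptotically optimal as $q^d\to\infty$.
\item The same holds for every $n\ge2k^3$ that is not a prime times a divisor of $t$.
\item If $q>2$, then $\Acyc_q(n,d,k)\ge J_q(n,d,k)/11$ for every composite $n\ge4k^2$. For $q=2$ this also holds, except possibly when $t$ is even and $n/2$ is prime.
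\end{itemize}
The codes in the first two items are explicit, and we decode them up to half the designed distance in time polynomial in $n$ and $q$. The method does not apply when $n$ is prime.

Our codewords are images of the subfield $\F_{q^m}$ under linearized polynomials $f$ of $q$-degree about $t(1-1/r)$. Any $t$-dimensional subspace of a codeword determines the low-degree relations among the $r$ coordinates of $f$. We impose a normalization, compatible with cyclic shifts, under which these relations determine the codeword. The commutative model is a rational curve together with its syzygies \cite{CSC}; for $r=2$ it is Elkies' idea of using rational functions as codewords \cite{El}. The decoder adapts the interpolation method of \cite{KK}. The case $r\mid t$ extends the norm argument used in \cite{RRT} for $r=t=2$, and the passage to $k<m$ uses the nesting operation of \cite{CS}.

\medskip
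\textbf{Structure of the paper.}
Section \ref{sec:regular} introduces regular linearized polynomials and shows that almost all polynomials are regular. In Section \ref{sec:constr} we use them to construct and decode cyclic codes. Section \ref{sec:comparison} compares these codes with the known ones and with the Johnson type bound II. Section \ref{sec:conclusion} lists the cases that remain open.

\section{Regular linearized polynomials}\label{sec:regular}

In this section we attach to a linearized polynomial its spaces of relations. We first show how the relations control intersections of subspaces, and then count the polynomials whose relations behave as expected.

From now on $n=rm$ with $r\ge2$, and we write
\[
K=\F_{q^m},\qquad F=\F_{q^n},\qquad Q=q^m,\qquad \Tr=\Tr_{F/K},\qquad \N=\N_{K/\fq}.
\]
Let $\cL_i$ be the set of polynomials $c=\sum_{a=0}^ic_aX^{q^a}$ with coefficients in $F$, with $\cL_{-1}=0$. Let $\cK_i$ consist of those with coefficients in $K$. These are $K$-spaces of dimensions $r(i+1)$ and $i+1$. Polynomials are never reduced modulo $X^Q-X$, and \emph{degree} always means $q$-degree.

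We use the following standard facts \cite[Chapter 3]{LN}. A composition of nonzero linearized polynomials is nonzero. An element of $\cK_i$ vanishing on an $\fq$-subspace of dimension greater than $i$ is zero. Finally, the \emph{subspace polynomial} $\prod_{u\in U}(X-u)$ of an $i$-dimensional $\fq$-subspace $U\subseteq K$ lies in $\cK_i$. Its coefficient of $X$ is $(-1)^i\Delta^{q-1}$, where $\Delta\in K^*$ is the Moore determinant of a basis of $U$.

\subsection{Relations of a linearized polynomial}

For $f\in\cL_D$ put $V_f:=f(K)\subseteq F$. For $c\in\cL_i$ define
\[
\pr cf:=\sum_{a=0}^i\sum_{b=0}^D\Tr\bigl(c_af_b^{q^a}\bigr)X^{q^{a+b}}\in\cK_{D+i}.
\]
This is the coefficientwise trace of $c\circ f$. Its coefficients of $X$ and of $X^{q^{D+i}}$ are
\begin{equation}\label{eq:ends}
\Tr(c_0f_0)\qquad\text{and}\qquad\Tr\bigl(c_if_D^{q^i}\bigr).
\end{equation}
Since $\Tr$ is $K$-linear and commutes with $q$-th powers, the pairing has the following properties.
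\begin{enumerate}[label=(P\arabic*)]
\item $\pr cf(u)=\Tr(c(f(u)))$ for all $u\in K$.
\item $\pr{\Lambda\circ c}f=\Lambda\circ\pr cf$ for every linearized polynomial $\Lambda$ over $K$. In particular, the pairing is $K$-linear in $c$ and $\pr{c^q}f=\pr cf^q$. Moreover, $\pr c{f(\lambda X)}=\pr cf(\lambda X)$ for $\lambda\in K$.
\item Let $M\in\GL_K(F)$ and put $Mf:=\sum_bM(f_b)X^{q^b}$, so that $V_{Mf}=M(V_f)$. As the trace form is nondegenerate, the conditions
\[
\Tr\bigl(c^M_a\,M(x)^{q^a}\bigr)=\Tr\bigl(c_ax^{q^a}\bigr)\qquad(x\in F,\ 0\le a\le i)
\]
define a $K$-linear bijection $c\mapsto c^M$ of $\cL_i$. It satisfies $\pr{c^M}{Mf}=\pr cf$. If $M$ is multiplication by $\alpha\in F^*$, then $c^M=c(X/\alpha)$.
\end{enumerate}

\begin{definition}
The space of \emph{relations} of degree at most $i$ of $f\in\cL_D$ is
\[
E_i(f):=\{c\in\cL_i:\pr cf=0\}.
\]
For $i\ge0$, we call $f$ \emph{$i$-spanning} if $c\mapsto\pr cf$ maps $\cL_i$ onto $\cK_{D+i}$. We call $f$ and $g$ \emph{equivalent} if $g=f(\lambda X)$ for some $\lambda\in K^*$.
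\end{definition}

Equivalent polynomials define the same subspace and have the same relations. The equivalence class of a nonzero polynomial has $Q-1$ elements.

\begin{remark}\label{rk:spanning}
Let $f$ be $i$-spanning. Then $f_0\ne0$ and $f_D\ne0$ by \eqref{eq:ends}. Also $\pr cf=X$ for some $c$, so (P1) shows that $f$ is injective on $K$. Hence $V_f\in\cG_q(n,m)$.
\end{remark}

The next lemma shows that a spanning polynomial can be recovered from its relations.

\begin{lemma}\label{lem:rigid}
Let $f,g\in\cL_D$, where $f$ is $i$-spanning. If $E_{i+1}(f)\subseteq E_{i+1}(g)$, then $g=f(\lambda X)$ for some $\lambda\in K$.
\end{lemma}

\begin{proof}
We have $\cK_{D+i+1}=\cK_{D+i}+\cK_{D+i}^q$, so by (P2) the polynomial $f$ is also $(i+1)$-spanning. The hypothesis therefore gives a $K$-linear map $\phi:\cK_{D+i+1}\to\cK_{D+i+1}$ with $\phi(\pr cf)=\pr cg$ for all $c\in\cL_{i+1}$.

Every $p\in\cK_{D+i}$ equals $\pr cf$ for some $c\in\cL_i$, and then $\phi(p^q)=\pr{c^q}g=\phi(p)^q$. Hence $\phi(X^{q^l})=\phi(X)^{q^l}$ for all $l\le D+i+1$. For $l=D+i+1$, comparing degrees forces $\phi(X)=\lambda X$ with $\lambda\in K$. Thus $\phi(p)=p(\lambda X)$ for every $p$. By (P2) we get $\pr c{g-f(\lambda X)}=0$ for all $c\in\cL_0$, and the nondegeneracy of the trace form gives the assertion.
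\end{proof}

All our distance estimates rest on the following consequence.

\begin{proposition}\label{prop:meet}
Let $f,g\in\cL_D$ be $i$-spanning, and suppose that $\dim_{\fq}(V_f\cap V_g)>D+i$. Then $E_i(f)=E_i(g)$. If moreover $Kf_D=Kg_D$, then $f$ and $g$ are equivalent.
\end{proposition}

\begin{proof}
Let $U=\{u\in K:g(u)\in V_f\}$, so that $\dim_{\fq}U>D+i$. If $c$ is any relation of $f$, then $\pr cg$ vanishes on $U$ by (P1). For $c\in E_i(f)$ it lies in $\cK_{D+i}$, so it is zero. By symmetry, $E_i(f)=E_i(g)$.

Now assume $Kf_D=Kg_D$ and let $c\in E_{i+1}(f)$. Then $\Tr(c_{i+1}f_D^{q^{i+1}})=0$, and so $\Tr(c_{i+1}g_D^{q^{i+1}})=0$. By \eqref{eq:ends}, $\pr cg$ again lies in $\cK_{D+i}$, and is again zero. Lemma \ref{lem:rigid} applies, and $\lambda\ne0$ because $g\ne0$.
\end{proof}

\subsection{Almost all polynomials are regular}

\begin{definition}\label{def:regular}
Let $t\ge2$ with $r\nmid t$, and write
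\begin{equation}\label{eq:param}
t=rs+j\quad(1\le j\le r-1),\qquad D=t-1-s=(r-1)s+j-1 .
\end{equation}
A polynomial $f\in\cL_D$ is \emph{$t$-regular} if it is $s$-spanning, $E_{s-1}(f)=0$ and $f_1\ne0$. We denote by $\cR_t$ the set of $t$-regular polynomials.
\end{definition}

\begin{remark}\label{rk:regular}
By (P2) and (P3), the set $\cR_t$ is closed under equivalence and under $\GL_K(F)$. Every $f\in\cR_t$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\dim_KE_s(f)=r(s+1)-t=r-j$.
\item The maps $c\mapsto c_s$ and $c\mapsto c_0$ are injective on $E_s(f)$. Indeed, an element of either kernel lies in $E_{s-1}(f)$ or is the $q$-th power of an element of $E_{s-1}(f)$.
\item If $\alpha f$ is equivalent to $f$, then $\alpha\in\fq^*$. Indeed, $\alpha f=f(\lambda X)$ and $f_0f_1\ne0$ give $\alpha=\lambda=\lambda^q$.
\end{enumerate}
\end{remark}

\begin{example}\label{ex:regular}
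If $t<r$, then $s=0$, and $f$ is $t$-regular exactly when $f_0,\dots,f_{t-1}$ are linearly independent over $K$. If $t=r+1$, then $s=1$, and $f$ is $t$-regular exactly when $f_0,\dots,f_{r-1}$ is a $K$-basis of $F$. $\hfill\lozenge$
\end{example}

For general $t$ we count regular polynomials by a Euclidean algorithm.

\begin{theorem}\label{th:count}
With the notation of \eqref{eq:param}, $|\cR_t|\ge(1-t/Q)\,Q^{r(D+1)}$.
\end{theorem}

\begin{proof}
Choose $f\in\cL_D$ uniformly at random. If $s=0$, each of the $t$ coefficients lies in the $K$-span of the previous ones with probability at most $1/Q$, and we are done.

Let $s\ge1$, so that $D\ge r-1$. Put $W_i=\{\pr cf:c\in\cL_i\}$. By (P2) we have $W_{i+1}=W_i+W_i^q$. Letting $c$ run through a $K$-basis of $\cL_0$, we see that $W_0$ is spanned by $r$ independent uniform elements of $\cK_D$. With probability at least $(1-1/Q)^r$, the matrix formed by their $r$ highest coefficients is invertible. We condition on this event. Then $W_0$ is uniform among the spaces with a basis of monic polynomials of degrees $D-r+1,\dots,D$. All these spaces have the same number of such bases. So we may assume that $W_0$ is spanned by independent uniform monic polynomials $p_{D-r+1},\dots,p_D$, where $p_l$ has degree $l$.

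We try to define $p_l$ for $l=D-r,\dots,1,0$ in turn. Suppose that $p_{l+1},\dots,p_{l+r}$ are independent uniform monic polynomials of the indicated degrees. Then $p_{l+r-1}^q-p_{l+r}$ is uniform in
\[
\cK_{l+r-1}=\cK_l\oplus Kp_{l+1}\oplus\dots\oplus Kp_{l+r-1}
\]
and independent of $p_{l+1},\dots,p_{l+r-1}$. With probability $1-1/Q$ its component in $\cK_l$ has degree exactly $l$. In that case let $p_l$ be the monic multiple of this component. Conditionally on success, $p_l,\dots,p_{l+r-1}$ are again independent and uniform, and
\begin{equation}\label{eq:euclid}
p_l\in Kp_{l+r-1}^q+Kp_{l+1}+\dots+Kp_{l+r}.
\end{equation}
Including the initial event, all steps succeed with probability at least $(1-1/Q)^{D+1}\ge1-(t-1)/Q$.

Assume that they do. Suppose that $W_i$ contains $p_a,\dots,p_D$, where $a\le D-r+1$. Applying \eqref{eq:euclid} for $l=a-1,a-2,\dots$ shows that $W_{i+1}$ contains $p_l$ for all $l\ge\max\{0,a-r+1\}$. Also, $W_i$ contains $p_D^q,\dots,p_D^{q^i}$. By induction, $W_i$ contains a polynomial of each degree from $\max\{0,D-(i+1)(r-1)\}$ to $D+i$.

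For $i=s$ these degrees are $0,\dots,t-1$, so $f$ is $s$-spanning. For $i=s-1$ they are $j-1,\dots,t-2$, so $\dim_KW_{s-1}\ge rs=\dim_K\cL_{s-1}$ and $E_{s-1}(f)=0$. Finally, $f_1=0$ has probability less than $1/Q$.
\end{proof}

\section{Special constructions}\label{sec:constr}

We now select families of regular polynomials that are closed under multiplication by $F^*$. We distinguish the following cases:
\begin{itemize}
\item $k=m$ and $r\nmid t$;
\item $k=m$ and $r\mid t$;
\item $k<m$.
\end{itemize}
Throughout the section $2\le t<m$.

\subsection{Case $k=m$, with $r\nmid t$}

We keep the notation of \eqref{eq:param}. For $f\in\cR_t$ define
\[
H_f:=\{x\in F:\Tr(c_sx^{q^s})=0\text{ for all }c\in E_s(f)\}.
\]
By Remark \ref{rk:regular}, this is a $K$-subspace of dimension $j$. It contains $f_D$ by \eqref{eq:ends}, and $H_{Mf}=M(H_f)$ by (P3).

Proposition \ref{prop:meet} suggests prescribing the point $Kf_D$. A constant choice would destroy cyclicity, so we let the point depend on $H_f$. For a $j$-dimensional $K$-subspace $H\subseteq F$, write $P_H=\prod_{h\in H}(X-h)=\sum_{i=0}^jh_iX^{Q^i}$, where $h_0\ne0$. We call $H$ \emph{admissible} if $h_1\ne0$. This condition is used in \cite{BEGR} to obtain full-length orbits.

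\begin{lemma}\label{lem:selector}
Let $1\le j\le r-1$. The admissible subspaces form an $F^*$-invariant set, and their proportion among the $j$-dimensional $K$-subspaces is at least $1-1/Q$. To each admissible $H$ one can assign a one-dimensional $K$-subspace $\sigma(H)\subseteq H$ so that
\[
\sigma(\alpha H)=\alpha\,\sigma(H)\qquad\text{for all }\alpha\in F^*.
\]
Given a primitive element $\omega$ of $F$, the map $\sigma$ can be computed in time polynomial in $n$ and $q$.
\end{lemma}

\begin{proof}
Fix a $(j-1)$-dimensional subspace $H'$, with coefficients $h'_i$. For $H=H'\oplus Kx$ we have $P_H=P_{H'}^Q-y^{Q-1}P_{H'}$, where $y=P_{H'}(x)$. Thus $h_1=(h'_0)^Q-y^{Q-1}h'_1$, which vanishes for at most one value of $y^{Q-1}$. This value determines $Ky$, and hence $H$. Since $H'$ lies in more than $Q$ subspaces $H$, averaging over $H'$ gives the stated proportion.

We have $P_{\alpha H}=\alpha^{Q^j}P_H(X/\alpha)$. So admissibility is invariant, and $z(H):=h_0/h_1$ satisfies $z(\alpha H)=\alpha^{Q-1}z(H)$. Fix a map $\rho:K^*\to F^*$ with $\N_{F/K}(\rho(a))=a$. By Hilbert's Theorem 90, the equation
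\[
\beta^{Q-1}=z(H)/\rho\bigl(\N_{F/K}(z(H))\bigr)
\]
has a solution $\beta\in F^*$, unique up to $K^*$. Replacing $H$ by $\alpha H$ replaces $\beta$ by $\alpha\beta$, so $\beta^{-1}H$ depends only on the orbit of $H$. Let $w$ be the first vector of its reduced echelon basis, with respect to a fixed $K$-basis of $F$. Then $\sigma(H):=K\beta w$ has the required property.

For the last claim take $\rho(a)=\omega^ib$, where $(i,b)$ is the first pair, in lexicographic order, with $0\le i<r$, $b\in K$ and $\N_{F/K}(\omega)^ib^r=a$. Such a pair exists because $\N_{F/K}(\omega)$ generates $K^*$, and it is found by Berlekamp's root-finding algorithm \cite{Be}. The other steps are linear algebra.
\end{proof}

\begin{construction}\label{con:one}
For $r\nmid t$, define
\[
\cC_t:=\{V_f: f\in\cR_t,\ H_f\text{ is admissible},\ Kf_D=\sigma(H_f)\}\subseteq\cG_q(n,m).
\]
\end{construction}

We call the polynomials satisfying these conditions the \emph{defining polynomials} of the code.

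\begin{theorem}\label{th:one}
Inequivalent defining polynomials $f,g$ in Construction \ref{con:one} satisfy $\dim_{\fq}(V_f\cap V_g)<t$. The code $\cC_t$ is a full-length cyclic code of minimum distance at least $2(m-t+1)$, and
\[
|\cC_t|\ge\bigl(1-(t+1)q^{-m}\bigr)\,q^{t(n-m)}.
\]
\end{theorem}

\begin{proof}
Suppose that $\dim_{\fq}(V_f\cap V_g)\ge t=D+s+1$. The first part of Proposition \ref{prop:meet} gives $E_s(f)=E_s(g)$, so $H_f=H_g$. Therefore $Kf_D=\sigma(H_f)=\sigma(H_g)=Kg_D$, and the second part shows that $f$ and $g$ are equivalent.

If $f$ is a defining polynomial, then so is $\alpha f$, because $H_{\alpha f}=\alpha H_f$. Hence $\cC_t$ is cyclic. If $\alpha V_f=V_f$, then $\alpha f$ is equivalent to $f$ by what we just proved. So the code is full-length by Remark \ref{rk:regular}(c).

The map $f\mapsto(Kf_D,H_f)$ commutes with $\GL_K(F)$. This group is transitive on the pairs formed by a $j$-dimensional subspace and a one-dimensional subspace of it. So every such pair has the same number of preimages in $\cR_t$. By Lemma \ref{lem:selector}, the defining polynomials form a proportion at least $(1-1/Q)(Q-1)/(Q^j-1)$ of $\cR_t$. Each codeword has exactly $Q-1$ of them, and Theorem \ref{th:count} gives
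\[
|\cC_t|\ge\Bigl(1-\frac tQ\Bigr)\Bigl(1-\frac1Q\Bigr)\frac{Q^{r(D+1)}}{Q^j-1}.
\]
Since $r(D+1)-j=t(r-1)$, the assertion follows.
\end{proof}

\begin{example}
If $t\equiv1\pmod r$, then $j=1$ and the conditions on $H_f$ hold automatically. In this case $\cC_t=\{V_f:f\in\cR_t\}$ is invariant under the whole group $\GL_K(F)\cong\GL_r(q^m)$. For instance, let $r=2$ and $t=3$. Then $\cC_3$ consists of the $q^{3m}-q^m$ subspaces $\{au+bu^q:u\in K\}$ with $a,b$ linearly independent over $K$. Its individual orbits are among those studied in \cite{RRT,CGPZ}. $\hfill\lozenge$
\end{example}

The proof of Theorem \ref{th:one} can be turned into a decoding algorithm.

\begin{theorem}\label{th:decode}
Let $V_f$ be a codeword of the code in Construction \ref{con:one}. Let $Y\subseteq F$ be an $\fq$-subspace with $d(Y,V_f)<m-t+1$, that is,
\begin{equation}\label{eq:radius}
2\dim_{\fq}(Y\cap V_f)\ge\dim_{\fq}Y+t .
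\end{equation}
Then $f$ can be computed from $Y$, up to equivalence, in time polynomial in $n$ and $q$.
\end{theorem}

\begin{proof}
Put $e=\lfloor(\dim_{\fq}Y-t)/2\rfloor$. By \eqref{eq:radius}, the space $Y\cap V_f$ has dimension at least $t+e$ and codimension at most $e$ in $Y$. Compute
\[
B=\{b\in\cL_{s+e}:\Tr(b(Y))=0\},\qquad G=\{g\in\cL_D:\pr bg=0\text{ for all }b\in B\}.
\]
For $b\in B$, the polynomial $\pr bf\in\cK_{t+e-1}$ vanishes on a subspace of dimension at least $t+e$. Hence $f\in G$.

Let $c\in E_s(f)$. The map $\Tr\circ c$ vanishes on $V_f$, so $\Tr(c(Y))$ has dimension at most $e$. If $\Lambda$ is its subspace polynomial, then $\Lambda\circ c\in B$. For $g\in G$ we get $\Lambda\circ\pr cg=0$, and so $\pr cg=0$. It follows that
\[
E_s(f)=\{c\in\cL_s:\pr cg=0\text{ for all }g\in G\}.
\]
From $E_s(f)$ we compute $H_f$, and then $Kf_D=\sigma(H_f)$.

Next put $i=s+e+1$. Compute the space $B'$ of all $b\in\cL_i$ with $\Tr(b(Y))=0$ and $\Tr(b_if_D^{q^i})=0$; the second condition depends only on $Kf_D$. Define $G'$ from $B'$ as before. By \eqref{eq:ends}, we still have $\pr bf\in\cK_{t+e-1}$ for $b\in B'$, so $f\in G'$. For $c\in E_{s+1}(f)$, form $\Lambda\circ c$ as above. It is a relation of $f$, so it satisfies both conditions and lies in $B'$. Hence $E_{s+1}(f)\subseteq E_{s+1}(g)$ for every $g\in G'$. By Lemma \ref{lem:rigid}, every nonzero element of $G'$ is equivalent to $f$.

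Apart from one evaluation of $\sigma$, we have only solved $\fq$-linear systems of size polynomial in $n$.
\end{proof}

\subsection{Case $k=m$, with $r\mid t$}

Let $t=rs$ and $D=(r-1)s$. We use the polynomials in $\cR_{t+1}\subseteq\cL_D$. They are $(s-1)$-spanning, because $E_{s-1}(f)=0$ and $\dim_K\cL_{s-1}=t=\dim_K\cK_{D+s-1}$. Here the first part of Proposition \ref{prop:meet} gives no information, and we separate the codewords by means of norms instead.

Fix a set $\Gamma$ of representatives of $F^*/K^*$. Call an $(r-1)$-dimensional $K$-subspace $E\subseteq\cL_s$ \emph{nondegenerate} if $c\mapsto c_0$ and $c\mapsto c_s$ are injective on $E$. The images of these maps are then $K$-hyperplanes of $F$, and $F^*/K^*$ acts regularly on hyperplanes. So there is a unique $\gamma=\gamma(E)\in\Gamma$ for which the rule
\[
(\Psi c)_s=(c_0/\gamma)^{q^s}
\]
defines a map $\Psi:E\to E$. This map is bijective and semilinear with respect to $\lambda\mapsto\lambda^{q^s}$. We define the \emph{spectrum} of $E$ as
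\[
\Sp(E):=\{\N(\mu):\mu\in K^*,\ \ell\circ\Psi=\mu\,\ell^{q^s}\text{ for some nonzero $K$-linear }\ell:E\to K\}\subseteq\fq^* .
\]

For $f\in\cR_{t+1}$, the space $E_s(f)$ is nondegenerate by Remark \ref{rk:regular}. We write $\gamma(f)$ and $\Sp(f)$ for its invariants. By \eqref{eq:ends}, the two hyperplanes are the orthogonal complements of $f_0$ and of $f_D^{q^s}$ under the trace form. Therefore
\[
f_D=\kappa_f\,\gamma(f)\,f_0\quad\text{for some }\kappa_f\in K^*,\qquad\text{and we put}\quad\nu(f):=\N\bigl((-1)^t\kappa_f\bigr).
\]
The invariants $\gamma(f)$, $\Sp(f)$ and $\nu(f)$ do not change when $f$ is replaced by $\alpha f(\lambda X)$ with $\alpha\in F^*$ and $\lambda\in K^*$. Indeed, $c\mapsto c(X/\alpha)$ commutes with $\Psi$, and $\kappa_f$ is multiplied by $\lambda^{q^D-1}$, which has norm $1$.

\begin{lemma}\label{lem:spectrum}
Let $f,g\in\cR_{t+1}$ be inequivalent, with $\gamma(f)=\gamma(g)$ and $\dim_{\fq}(V_f\cap V_g)\ge t$. Then $\nu(g)\in\Sp(f)$.
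\end{lemma}

\begin{proof}
Proposition \ref{prop:meet}, with $i=s-1$, gives $Kg_D\ne Kf_D$. So $\ell(c):=\Tr(c_sg_D^{q^s})$ is a nonzero linear form on $E_s(f)$. Choose a $t$-dimensional subspace $U\subseteq K$ with $g(U)\subseteq V_f$. Let $P$ be its subspace polynomial and $P_0=(-1)^t\Delta^{q-1}$ the coefficient of $X$ in $P$.

For $c\in E_s(f)$, the polynomial $\pr cg\in\cK_t$ vanishes on $U$, so it equals $\ell(c)P$. Comparing coefficients of $X$ gives $\Tr(c_0g_0)=P_0\,\ell(c)$. Hence, with $\gamma=\gamma(f)=\gamma(g)$,
\[
\ell(\Psi c)=\Tr(c_0g_D/\gamma)^{q^s}=\bigl(\kappa_g\Tr(c_0g_0)\bigr)^{q^s}=(\kappa_gP_0)^{q^s}\,\ell(c)^{q^s}.
\]
The assertion follows, since $\N(\kappa_gP_0)=\nu(g)$.
\end{proof}

\begin{construction}\label{con:two}
Let $r\mid t$. For $\gamma\in\Gamma$ and a strict total order $\prec$ on $\fq^*$, define
\[
\cC_t(\gamma,\prec):=\{V_f:f\in\cR_{t+1},\ \gamma(f)=\gamma,\ \nu(f)\prec x\text{ for all }x\in\Sp(f)\}\subseteq\cG_q(n,m).
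\]
Let $\cC_t$ be a largest one among these codes.
\end{construction}

\begin{theorem}\label{th:two}
Inequivalent defining polynomials $f,g$ of $\cC_t(\gamma,\prec)$ satisfy $\dim_{\fq}(V_f\cap V_g)<t$. The code $\cC_t$ is a full-length cyclic code of minimum distance at least $2(m-t+1)$, and, with $\varepsilon$ as in \eqref{eq:eps},
\[
|\cC_t|\ge\bigl(\varepsilon-(t+2)q^{-m}\bigr)\,q^{t(n-m)}.
\]
\end{theorem}

\begin{proof}
If $\dim_{\fq}(V_f\cap V_g)\ge t$, then Lemma \ref{lem:spectrum} gives both $\nu(f)\prec\nu(g)$ and $\nu(g)\prec\nu(f)$, which is impossible. The code is cyclic by the invariance noted above, and full-length by Remark \ref{rk:regular}(c). To estimate its size we consider two cases.

\smallskip
\noindent\textbf{(Case $r\ge3$.)} We count only the polynomials with empty spectrum. Choose an $(r-1)$-tuple of elements of $\cL_s$ uniformly among the $Q^{r(r-1)(s+1)}$ possibilities. By Lemma \ref{lem:rigid}, with $i=s-1$, inequivalent elements of $\cR_{t+1}$ have distinct spaces $E_s(f)$. So, by Theorem \ref{th:count}, the tuple is a basis of one of these spaces with probability
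\begin{equation}\label{eq:basis}
\frac{|\cR_{t+1}|}{Q-1}\cdot\frac{|\GL_{r-1}(K)|}{Q^{r(r-1)(s+1)}}\ge\Bigl(1-\frac{t+1}Q\Bigr)\prod_{i=2}^{r-1}(1-Q^{-i})\ge1-\frac{t+2}Q .
\end{equation}

Next, condition only on the tuple being a basis of a nondegenerate space $E$. Fix its coefficients of $X$, and the hyperplane spanned by its coefficients of $X^{q^s}$. These data determine $\gamma(E)$. The coefficients of $X^{q^s}$ are a uniform basis of that hyperplane, so the matrix of $\Psi$ is uniform in $\GL_{r-1}(K)$.

Let $Z$ be the number of $\Psi$-invariant hyperplanes of $E$. The group $\GL_{r-1}(K)$ is $2$-transitive on hyperplanes and has at most two orbits on ordered triples of distinct hyperplanes. Therefore
\[
\mathbb E[Z]=\mathbb E[Z(Z-1)]=1,\qquad\mathbb E[Z(Z-1)(Z-2)]\le2 .
\]
It follows that
\[
(Z-1)(Z-3)(Z-4)=Z(Z-1)(Z-2)-5Z(Z-1)+12Z-12
\]
has expectation at most $-3$. This quantity equals $-12$ when $Z=0$ and is nonnegative otherwise. So $Z=0$ with probability at least $1/4$. In that case $\Sp(E)$ is empty, since the kernel of a form $\ell$ as in its definition is an invariant hyperplane.

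Thus a random tuple is a basis of a nondegenerate space with nonempty spectrum with probability at most $3/4$. By \eqref{eq:basis}, it is a basis of some $E_s(f)$ with $\Sp(f)=\emptyset$ with probability at least $1/4-(t+2)/Q$. We choose the most frequent value of $\gamma(f)$. Since $|\GL_{r-1}(K)|\,|\Gamma|\le Q^{r(r-1)}$, we obtain
\[
|\cC_t|\ge\Bigl(\frac14-\frac{t+2}Q\Bigr)Q^{r(r-1)s}=\Bigl(\frac14-\frac{t+2}Q\Bigr)Q^{t(r-1)} .
\]

\smallskip
\noindent\textbf{(Case $r=2$.)} Now $D=s$ and $E_s(f)=Kc$ is one-dimensional. Writing $\Psi c=\mu c$, we have $\Sp(f)=\{\N(\mu)\}$ and $\nu(f)=\N(\kappa_f)$. Fix a nonzero alternating $K$-bilinear form $[\cdot,\cdot]$ on $F$, so that $[Mx,My]=\det(M)[x,y]$. By \eqref{eq:ends} there are $a,b\in K^*$ with
\[
\Tr(c_0x)=a[x,f_0],\qquad\Tr(c_sx^{q^s})=b[x,f_s]^{q^s}\qquad(x\in F).
\]
With $\gamma=\gamma(f)$, we have $\mu c_s=(c_0/\gamma)^{q^s}$ and $[x/\gamma,f_0]=[x,f_s]/(\kappa_f\N_{F/K}(\gamma))$. Hence $\mu b=\bigl(a/(\kappa_f\N_{F/K}(\gamma))\bigr)^{q^s}$, and taking norms gives
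\[
\frac{\N(\mu)}{\nu(f)}=\frac{\N(a/b)}{\N_{F/\fq}(f_s/f_0)} .
\]

Replacing $(f,c)$ by $(Mf,c^M)$ divides $a$ by $\det M$ and $b$ by $(\det M)^{q^s}$. So $\N(a/b)$ is constant on each orbit of $\GL_K(F)$. On an orbit with $\gamma(f)\notin K$, the ratio $f_s/f_0$ is uniformly distributed in $F\setminus K$. On such an orbit, the proportion of polynomials with $\N(\mu)=\nu(f)$ is therefore at most
\[
\frac{(Q^2-1)/(q-1)}{Q^2-Q}\le\frac1{q-1}+\frac1Q .
\]
The polynomials in $\cR_{t+1}$ with $\gamma(f)\in K$ form a proportion at most $1/Q$ of $\cL_s$. By Theorem \ref{th:count}, at least $\bigl(\frac{q-2}{q-1}-\frac{t+3}Q\bigr)Q^{t+2}$ elements of $\cR_{t+1}$ satisfy $\gamma(f)\notin K$ and $\nu(f)\ne\N(\mu)$. At least half of them satisfy $\nu(f)\prec\N(\mu)$, either for a given order or for its reverse. There are $Q$ values of $\gamma$ outside $K$, and each codeword has $Q-1$ defining polynomials. The bound follows.
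\end{proof}

\subsection{Case $k<m$}

We finally place a copy of an arbitrary code inside each codeword of $\cC_t$. This is the operation $\odot$ of \cite[Section 2]{CS}; we observe that the inner code does not have to be cyclic.

Fix a $K$-basis of $F$ and representatives of the $q-1$ cosets of $(K^*)^{q-1}$ in $K^*$. Call a defining polynomial $f$ \emph{normalized} if the first nonzero coordinate of $f_1/f_0$ is one of these representatives. Passing to $f(\lambda X)$ multiplies $f_1/f_0$ by $\lambda^{q-1}$. So each codeword of $\cC_t$ has a normalized defining polynomial, unique up to a factor in $\fq^*$.

\begin{construction}\label{con:three}
Let $t<k\le m$, and let $\cD\subseteq\cG_q(m,k)$ be a code of minimum distance at least $d=2(k-t+1)$. With $\cC_t$ as in Construction \ref{con:one} or \ref{con:two}, define
\[
\cC_t\odot\cD:=\{f(U):f\text{ a normalized defining polynomial of }\cC_t,\ U\in\cD\}\subseteq\cG_q(n,k).
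\]
\end{construction}

For $k=m$ and $\cD=\{K\}$ this is just $\cC_t$, so the next theorem covers all three cases.

\begin{theorem}\label{th:main}
Let $n=rm$ with $r\ge2$, let $2\le t<k\le m$ and $d=2(k-t+1)$. The code $\cC_t\odot\cD$ is cyclic, has size $|\cC_t|\,|\cD|$ and has minimum distance at least $d$. Consequently, with $\varepsilon$ as in \eqref{eq:eps},
\[
\Acyc_q(n,d,k)\ge\bigl(\varepsilon-(t+2)q^{-m}\bigr)\,q^{t(n-m)}\,\cA_q(m,d,k).
\]
Suppose moreover that $r\nmid t$, and that either $k=m$, or $k\le m/2$ and $\cD$ is the lifted Gabidulin code of \cite{KK}. Then a codeword can be recovered from any subspace at distance less than $d/2$ from it, in time polynomial in $n$ and $q$.
\end{theorem}

\begin{proof}
If $f$ is normalized, then so is $\alpha f$. Hence the code is cyclic. Consider codewords $f(U)$ and $g(U')$. If $V_f\ne V_g$, their intersection lies in $V_f\cap V_g$ and has dimension less than $t$. If $V_f=V_g$, then $g\in\fq^*f$. The intersection is then $f(U\cap U')$, which has dimension less than $t$ unless $U=U'$. This gives the distance and, since $k>t$, the size. The lower bound follows from Theorems \ref{th:one} and \ref{th:two}.

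The condition $d(Y,f(U))<d/2$ means that $2\dim(Y\cap f(U))\ge\dim Y+t$, which implies \eqref{eq:radius}. So Theorem \ref{th:decode} finds $f$ up to equivalence, and we normalize it by solving at most $q-1$ linear equations in $\lambda$. The subspace $Y'=\{u\in K:f(u)\in Y\}$ satisfies $d(Y',U)\le d(Y,f(U))<d/2$. Hence the decoder of \cite{KK} recovers $U$.
\end{proof}

\begin{example}
Let $q=2$, $n=46$, $k=10$ and $d=12$, so that $t=5$. Take $r=2$, $m=23$ and the lifted Gabidulin code $\cD\subseteq\cG_2(23,10)$. We obtain a cyclic code with at least $(1-6\cdot2^{-23})\,2^{180}$ codewords. By \eqref{eq:mrd}, this is more than $0.96\,J_2(46,12,10)$. $\hfill\lozenge$
\end{example}

\section{Comparison with known constructions and the Johnson type bound II}\label{sec:comparison}

If $k=m$ or $k\le m/2$, then $\cA_q(m,d,k)\ge q^{t(m-k)}$. Table \ref{tab:new} collects the sizes that result in these cases.

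\begin{table}[htp]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Parameters&Size at least&Reference\\ \hline
$r\nmid t$&$\bigl(1-(t+1)q^{-m}\bigr)q^{t(n-k)}$&Theorems \ref{th:one} and \ref{th:main}\\ \hline
$r\mid t$, $r\ge3$&$\bigl(\frac14-(t+2)q^{-m}\bigr)q^{t(n-k)}$&Theorems \ref{th:two} and \ref{th:main}\\ \hline
$r\mid t$, $r=2$&$\bigl(\frac{q-2}{2q-2}-(t+2)q^{-m}\bigr)q^{t(n-k)}$&Theorems \ref{th:two} and \ref{th:main}\\ \hline
\end{tabular}
\medskip
\caption{Cyclic codes in $\cG_q(rm,k)$ of distance at least $2(k-t+1)$, for $k=m$ or $k\le m/2$.}\label{tab:new}
\end{table}

\subsection{Comparison with known constructions}

Constructions 1)--4) of Table \ref{tab:known} belong to the case $t=2$, $k=m$. There we match their asymptotic size when $n/k$ is a power of $3$ and exceed it for the other values $n/k\ge3$. We do not improve on \cite{RRT} when $n=2k$. For $t\ge3$, our codes are larger than any code of distance $2k-2$ by a factor of order $q^{(t-2)(n-k)}$. Construction 5) has exponent $(k/e)(n-k)$, and $k/e<k-e+1=t$ whenever $1<e<k$.

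\subsection{Comparison with the Johnson type bound II}

\begin{theorem}\label{th:johnson}
Let $n=rm$ with $r\ge2$, let $k=m$ or $k\le m/2$, and let $4\le d\le2k-2$. Then
\[
\frac{\Acyc_q(n,d,k)}{J_q(n,d,k)}\ge\bigl(\varepsilon-(t+2)q^{-m}\bigr)\bigl(1-2q^{-d/2}\bigr)\ge\varepsilon-4q^{-d/2}.
\]
In particular, for $r\nmid t$ the codes of Table \ref{tab:new} are asymptotically optimal along every sequence of parameters with $q^d\to\infty$.
\end{theorem}

\begin{proof}
The first inequality follows from Table \ref{tab:new} and \eqref{eq:mrd}. For the second, $m\ge k=t-1+d/2$ gives $(t+2)q^{-m}\le(t+2)2^{1-t}q^{-d/2}\le2q^{-d/2}$.
\end{proof}

This covers both limits considered in \cite{CS}, namely $q\to\infty$, and $k\to\infty$ with $t$ fixed. It also allows $k$, $t$ and $d$ to grow linearly with $n$. We now turn to lengths $n$ with no prescribed divisor.

\begin{theorem}\label{th:alln}
Let $4\le d\le2k-2$ and $t=k-d/2+1$.
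\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $n\ge4k^2$ be composite. If $q=2$ and $t$ is even, assume that $n$ is not twice a prime. Then $\Acyc_q(n,d,k)\ge J_q(n,d,k)/11$.
\item Let $n\ge2k^3$, and assume that $n$ is not of the form $ap$ with $p$ prime and $a\mid t$. Then $\Acyc_q(n,d,k)\ge(1-4q^{-d/2})J_q(n,d,k)$ for every $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $r$ be the least prime factor of $n$. If $q=r=2$ and $t$ is even, we change this choice: take $r=4$ if $4\mid n$, and otherwise the least prime factor of the odd composite number $n/2$. In all cases $\varepsilon\ge1/4$ and $r\le\sqrt n$, so $m=n/r\ge2k$. As $k\ge3$, we have $(t+2)q^{-m}\le(k+1)4^{-k}\le1/16$. By Theorem \ref{th:johnson}, the ratio is at least $\frac3{16}\cdot\frac12>\frac1{11}$.

(ii) Let $r$ be the least divisor of $n$ that does not divide $t$. If $r$ is composite, it is a product of two divisors of $t$, so $r\le t^2$. If $r$ is prime, then $n/r$ does not divide $t$ by hypothesis, so $n/r\ge r$. In both cases $m=n/r\ge\min\{n/t^2,\sqrt n\}\ge2k$. Theorem \ref{th:johnson} applies with $\varepsilon=1$.
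\end{proof}

For fixed $k$ and $d$, the lengths excluded in Theorem \ref{th:alln} have density zero.

\section{Conclusion and open problems}\label{sec:conclusion}

We have constructed cyclic subspace codes of every designed distance $4\le d\le2k-2$ that are almost as large as lifted MRD codes and can be decoded efficiently. Theorem \ref{th:main} also shows that any improvement on lifted MRD codes in $\cG_q(m,k)$ carries over to cyclic codes in $\cG_q(rm,k)$ for $r\nmid t$, up to the factor $1-(t+1)q^{-m}$.

Three questions remain open. The first is whether the loss for $r\mid t$ can be avoided. For $q=r=2$ and even $t$ our bound is empty, and some obstruction does occur there: no full-length orbit in $\cG_2(8,4)$ has distance $6$ \cite{GMT}. The second concerns the range $n/4<k<n/2$ with $k\ne n/3$, where our codes do not reach the exponent $t(n-k)$. The third is the case of prime $n$. Our method needs a subfield, and we do not know whether $\Acyc_q(n,d,k)$ has order $q^{t(n-k)}$ as $q\to\infty$ when $n$ is a large prime.

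\end{document}
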